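# A direct proof of a-T-menability of Baumslag-Solitar groups

Claude

*Autonomous unpublished manuscript*

## Abstract

Gal and Januszkiewicz proved that $\mathfrak N$-BS groups, among them the Baumslag-Solitar groups, are a-T-menable whenever $\mathfrak N$ is. We give a short self-contained proof by writing down a proper affine action on the generators.

The theorem comes from [GJ], where it answered a question of A. Valette.

2020 *Mathematics Subject Classification*: 20F65, 22D10

**Affine actions and Gaussian kernels.**

The earlier proofs rest on Bass-Serre theory and on Jolissaint's theorem about extensions with amenable quotient. We use neither of them, nor normal forms, nor any permanence property of a-T-menability. Our only analytic tool is formula (1) below.

**Definition 1 (M. Gromov).** *A second countable locally compact group is* a-T-menable *if it has a continuous action by affine isometries on a real Hilbert space which is* proper, *meaning that $\|\gamma\cdot 0\|\to\infty$ as $\gamma$ leaves compact sets.*

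See [CCJJV] for background. Compact generation, which is assumed in [GJ], will play no role.

Let $E$ be a real Hilbert space and let $s>0$. For $y\in E$ put
$$u_s(y)=e^{-s\|y\|^2}\bigoplus_{m\ge0}\sqrt{\frac{(2s)^m}{m!}}\;y^{\otimes m}\ \in\ \bigoplus_{m\ge0}E^{\otimes m}.$$
Summing the exponential series gives the classical identity (compare [Sch])
$$\langle u_s(y),u_s(z)\rangle=e^{-s\|y-z\|^2}.\tag{1}$$

**BS-groups and their affine actions.**

Fix a locally compact group $\mathfrak N$, a topological automorphism $\phi$ of $\mathfrak N$, and a closed subgroup $G\subset\mathfrak N$. Let $H_1$ and $H_2=\phi(H_1)$ be open subgroups of finite index in $G$.

**Definition 2 ([GJ]).** *The $\mathfrak N$-BS group of these data is the HNN extension*
$$\Gamma=\langle G,t\mid th=\phi(h)t\ \text{ for } h\in H_1\rangle,$$
*with the group topology in which $G$ is an open subgroup.*

To define an action of $\Gamma$ it suffices to let $G$ and $t$ act and to check the displayed relation. An isometric action of $\Gamma$ is continuous as soon as its restriction to $G$ is. Note also that $\Gamma$ is compactly generated if $G$ is.

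**Example.** Take $\mathfrak N=\mathbb R$, $G=\mathbb Z$, $H_1=q\mathbb Z$, and let $\phi$ be multiplication by $p/q$, where $p,q$ are nonzero integers. Then $\Gamma$ is the Baumslag-Solitar group $BS^p_q=\langle x,t\mid tx^qt^{-1}=x^p\rangle$. Here $\mathfrak N$ is a-T-menable, since it acts on itself by translations.

We need two actions of $\Gamma$. The first will control the coset $\gamma G$, and the second the position of $\gamma$ inside that coset.

*The first action.* Let $T$ be the graph with vertices $\Gamma/G$ and edges $\Gamma/H_2$, in which the edge $\gamma H_2$ leads from $\gamma G$ to $\gamma tG$. This is well defined because $H_2t=tH_1$. The graph is connected because $G$ and $t$ generate $\Gamma$. The edges at the vertex $\gamma G$ are $\gamma gH_2$ and $\gamma gt^{-1}H_2=\gamma gH_1t^{-1}$ with $g\in G$, and there are finitely many of them. Hence balls in $T$ are finite.

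Let $\lambda$ be the permutation representation of $\Gamma$ on $\ell^2(\Gamma/H_2)$, which is continuous as $H_2$ is open. Put
$$g\cdot\eta=\lambda(g)\eta\quad(g\in G),\qquad t\cdot\eta=\lambda(t)\eta+\delta_{H_2}.$$
The relation holds because $\phi(h)\in H_2$ fixes $\delta_{H_2}$. So this is an affine isometric action with linear part $\lambda$. Its orbit map $c(\gamma)=\gamma\cdot0$ satisfies
$$c(\gamma g)=c(\gamma),\qquad c(\gamma t)=c(\gamma)+\delta_{\gamma H_2}.$$
Thus $c$ is a function of the vertex $\gamma G$, and crossing an edge $e$ changes it by $\pm\delta_e$. A shortest path repeats no edge, so
$$\|c(\gamma)\|^2=d_T(G,\gamma G).\tag{2}$$

*The second action.* Suppose that $\mathfrak N$ acts continuously by affine isometries on $E$. Then $\Gamma$ acts on the set $\mathbb Z\times E$ by
$$g(n,y)=(n,\ \phi^{-n}(g)\cdot y)\quad(g\in G),\qquad t(n,y)=(n+1,\ y).$$
Indeed, both $th$ and $\phi(h)t$ send $(n,y)$ to $(n+1,\ \phi^{-n}(h)\cdot y)$.

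For $s>0$ let $W_s$ be the closed span of the vectors $[n,y]=\delta_n\otimes u_s(y)$, where the $\delta_n$ form the standard basis of $\ell^2(\mathbb Z)$. By (1),
$$\langle[n,y],[m,z]\rangle=\delta_{nm}\,e^{-s\|y-z\|^2}.$$
The action preserves these inner products, so it extends to an orthogonal representation $\pi_s$ of $\Gamma$ on $W_s$. This representation is continuous, because its coefficients at the spanning vectors are continuous on $G$.

**Theorem 1.** *Every $\mathfrak N$-BS group $\Gamma$ with $\mathfrak N$ a-T-menable is a-T-menable.*

*Proof* : The group $\Gamma$ is locally compact and second countable, since $G$ is and $\Gamma/G$ is countable. Take the action of $\mathfrak N$ on $E$ to be proper, and write $\psi_n(g)=\|\phi^{-n}(g)\cdot0\|^2$ for $g\in G$. Each $\psi_n$ is continuous. It tends to infinity on $G$, because $G$ is closed and $\phi$ is a homeomorphism.

Choose compact sets $C_1\subset C_2\subset\cdots$ whose interiors cover $G$. Choose $s_k>0$ so small that $s_k(\psi_1+\dots+\psi_k)\le1$ on $C_k$. In $W_{s_k}$ put
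$$\xi_k=\frac{[1,0]+\dots+[k,0]}{k},\qquad b_k(\gamma)=\pi_{s_k}(\gamma)\xi_k-\xi_k .$$
Since $b_k(t)=([k+1,0]-[1,0])/k$, and since $G$ preserves the first coordinate, we have
$$\|b_k(t)\|^2=\frac2{k^2},\qquad \|b_k(g)\|^2=\frac2{k^2}\sum_{n=1}^k\bigl(1-e^{-s_k\psi_n(g)}\bigr)\quad(g\in G).\tag{3}$$
The last expression is *at most $2/k^2$ on $C_k$*, because $1-e^{-a}\le a$. For fixed $k$ it *tends to $2/k$ as $g\to\infty$*.

As $\sum 2/k^2$ converges, the series $\sum_k\|b_k(\gamma)\|^2$ converges at $t$ and converges uniformly on compact subsets of $G$. By the triangle inequality, the elements at which it converges form a subgroup, so it converges on all of $\Gamma$. Hence, with $\pi=\bigoplus_k\pi_{s_k}$ and $b=(b_k)_k$, the formula
$$\gamma\cdot w=\pi(\gamma)w+b(\gamma)$$
defines a continuous affine isometric action of $\Gamma$ on $W=\bigoplus_kW_{s_k}$. As $\sum2/k$ diverges, $\|b(g)\|\to\infty$ when $g\to\infty$ in $G$.

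The diagonal action on $\ell^2(\Gamma/H_2)\oplus W$ is proper. Indeed, suppose that $\|c(\gamma)\|\le R$ and $\|b(\gamma)\|\le R$. By (2), $\gamma=\gamma_ig$ with $g\in G$ and $\gamma_i$ taken from a finite list depending only on $R$. Then
$$\|b(g)\|=\|b(\gamma)-b(\gamma_i)\|\le R+\max_l\|b(\gamma_l)\|,$$
which confines $g$, and so $\gamma$, to a compact set. □

The embedding theorem of [GJ] was not needed above, but it also follows quickly from the first action. Let $j_T\colon\Gamma\to\mathrm{Aut}(T)$ be the action on $T$, where $\mathrm{Aut}(T)$ has the topology of pointwise convergence. Let $j_{\mathfrak N}\colon\Gamma\to\mathbb Z\ltimes_\phi\mathfrak N$ extend the inclusion of $G$ and send $t$ to $1\in\mathbb Z$.

**Theorem 2.** *For arbitrary $\mathfrak N$, the graph $T$ is a locally finite tree, and $j=(j_T,j_{\mathfrak N})$ is a topological isomorphism of $\Gamma$ onto a closed subgroup of $\mathrm{Aut}(T)\times(\mathbb Z\ltimes_\phi\mathfrak N)$.*

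*Proof* : Going round a circuit would change $c$ by a nonzero sum of vectors $\pm\delta_e$. So $T$ has no circuits, and we already know that it is connected and locally finite.

The map $j_T$ is continuous because vertex stabilizers are open, and $j_{\mathfrak N}$ is continuous because it is so on $G$. The kernel of $j_T$ lies in $G$, where $j_{\mathfrak N}$ is injective, so $j$ is injective.

A compact subset of $\mathrm{Aut}(T)$ moves the vertex $G$ to finitely many places. Therefore the preimage under $j$ of a compact set lies in finitely many cosets $\gamma G$. On each of these $j_{\mathfrak N}$ is a homeomorphism onto a closed set, so the preimage is compact. Finally, a proper continuous injection into a locally compact Hausdorff space is a closed embedding. □

**Remark 1.** For $BS^p_q$ no choices are needed, as a familiar cocycle of the $ax+b$ group can replace $b$. Let $x$ and $t$ act on complex functions on $\mathbb R$ by $(xf)(r)=e^{ir}f(r)$ and $(tf)(r)=f(pr/q)$. This is a unitary action of $BS^p_q$ on $L^2(\mathbb R,dr/|r|)$. If $f$ is the indicator function of $[-1,1]$, then $xf-f$ and $tf-f$ lie in this space, and
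$$\|x^mf-f\|^2=4\int_0^{|m|}\frac{1-\cos r}{r}\,dr\longrightarrow\infty\qquad(|m|\to\infty).$$
So the last paragraph of the proof of Theorem 1 applies to $b(\gamma)=\gamma f-f$.

**Remark 2.** In [GJ], Theorem 1 is deduced from Theorem 2. The tree is supplied there by Bass-Serre theory, the factor $\mathrm{Aut}(T)$ is handled by Haagerup's theorem [Ha], and the factor $\mathbb Z\ltimes\mathfrak N$ by Jolissaint's extension theorem [J]. Gal's second proof [G, Section 7] glues affine actions along amalgams, passes to an increasing union, and then applies the extension theorem. For $BS^p_q$ one may instead use Kropholler's result that the second derived subgroup is free [K], and apply [Ha] and [J]; see the introduction of [CV].

In the present proof this machinery is replaced by the computations (2) and (3). In particular, the a-T-menability of $\mathbb Z\ltimes\mathfrak N$ is now a consequence, namely the case $H_1=G=\mathfrak N$ of Theorem 1.

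**Remark 3.** The individual devices have earlier sources, and our two actions correspond to the two factors in [GJ]. The cocycle $c$ is Haagerup's [Ha]. Defining it on generators and using it to exclude circuits is the derivation method found in [DD, Chapter I]. Summing coboundaries of almost invariant vectors goes back to [AW], and is combined with Følner sets in [BCV]. Averaging over an interval of $\mathbb Z$ is the Følner idea behind the extension theorem. The twisted actions by $\phi^n$ occur in [G, Section 7], and our last step is the argument of [G, Proposition 3.3]. The contribution of this note is to apply these devices directly to the presentation of $\Gamma$, so that the intermediate groups and the theorems about them drop out.
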